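\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the scaling relation for directed polymers in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auffinger and Damron that the fluctuation, transversal and curvature exponents of a directed polymer on $\Z^d$ satisfy $\chi=\kappa\xi-(\kappa-1)$. The upper bound on $\chi$ comes from a single detour through two fixed points, which serves for both $\chi>0$ and $\chi=0$. Alexander's approximation theory is replaced by a doubling inequality, obtained by halving paths with the Borsuk--Ulam theorem.
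\end{abstract}

\section{Introduction}

We consider the directed polymer in dimension $d\ge2$ at inverse temperature $\beta\in(0,\infty)$. The edges of $\Z^d$ carry i.i.d.\ non-negative weights $(\tau_e)$. A path is directed if each of its steps is one of the coordinate vectors $\bb e_1,\dots,\bb e_d$, and $\tau(\gamma)$ denotes the total weight of the path $\gamma$. For vertices $\bb u\le\bb v$, in the coordinatewise order, the partition function, polymer measure and free energy are
\[
Z(\bb u,\bb v)=\sum_{\gamma:\bb u\to\bb v}e^{-\beta\tau(\gamma)},\qquad
\mu_{\bb u,\bb v}(\gamma)=\frac{e^{-\beta\tau(\gamma)}}{Z(\bb u,\bb v)},\qquad
F(\bb u,\bb v)=-\frac1\beta\log\frac{Z(\bb u,\bb v)}{d^{|\bb v-\bb u|_1}},
\]
where $\gamma$ ranges over directed paths. It is immediate that for $\bb u\le\bb v\le\bb w$,
\begin{equation}\label{eq:visit}
F(\bb u,\bb v)+F(\bb v,\bb w)-F(\bb u,\bb w)=-\beta^{-1}\log\mu_{\bb u,\bb w}(\bb v\in\gamma)\ge0,
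\end{equation}
and that for any one directed path $\gamma$ from $\bb u$ to $\bb v$,
\begin{equation}\label{eq:crude}
0\le F(\bb u,\bb v)\le\tau(\gamma)+\beta^{-1}|\bb v-\bb u|_1\log d.
\end{equation}

Suppose that $\E\tau_e<\infty$. By \eqref{eq:visit} and Fekete's lemma, the limiting free energy
\[
f(\bb x)=\lim_n\frac{\E F(\bb 0,n\bb x)}{n}=\inf_n\frac{\E F(\bb 0,n\bb x)}{n}
\]
exists for each $\bb x\in\Q^d_+$, with $n$ running over the positive integers for which $n\bb x\in\Z^d$. (The subscript $+$ means that all coordinates are non-negative.) The function $f$ is subadditive, homogeneous under non-negative rational factors, and symmetric in the coordinates. Its values at irrational points will not be needed.

Put $\bb e=(1,\dots,1)$. Informally, $F(\bb 0,n\bb e)$ fluctuates on the scale $n^\chi$, a path drawn from $\mu_{\bb 0,n\bb e}$ strays a distance $n^\xi$ from the diagonal, and $f$ grows like a power $\kappa$ of the distance to the diagonal. Auffinger and Damron \cite{AD} proved that when these exponents exist,
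\begin{equation}\label{eq:relation}
\chi=\kappa\xi-(\kappa-1).
\end{equation}
For the expected value $\kappa=2$ this is the KPZ relation $\chi=2\xi-1$. In first-passage percolation, the inequality $\chi\ge2\xi-1$ goes back to Newman and Piza \cite{NP}. The reverse inequality was established by Chatterjee \cite{Chatterjee}, and its proof for $\chi>0$ was simplified in \cite{AD2}.

The proof in \cite{AD} has three substantial parts. Alexander's theory of skeletons and convex hull approximation \cite{Alexander} is used to compare $\E F$ with $f$. When $\chi>0$, the variance of the difference of two parallel free energies is estimated from both sides. When $\chi=0$, a second geometric construction is combined with a resampling argument. Here the first part is replaced by a doubling inequality, and the other two by one estimate on the lower tail of $F(\bb 0,n\bb e)$. Apart from elementary inequalities, the only outside result in our proof is the Borsuk--Ulam theorem.

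\subsection{Exponents and main result}

The following definitions are those of \cite{AD}. Write $|\cdot|$ for the Euclidean norm and $\mathcal C_n[r]$ for the set of vertices at distance less than $r$ from the segment joining $\bb 0$ to $n\bb e$.

\begin{definition}\label{def:kappa}
The model has curvature exponent $\kappa>0$ if, for some $C_1,C_2,\e>0$,
\[
C_1|\bb z|^\kappa\le|f(\bb e+\bb z)-f(\bb e)|\le C_2|\bb z|^\kappa
\qquad\text{whenever }\bb z\cdot\bb e=0\text{ and }|\bb z|<\e.
\]
We require this only for rational $\bb z$, and we may take $\e\le1$.
\end{definition}

\begin{definition}\label{def:xi}
The exponent $\xi_a$ is the least real number with the following property: each $\xi'>\xi_a$ admits $\alpha,\delta_0>0$ such that
\begin{equation}\label{eq:xia}
\Pro\Big(\mu_{\bb 0,n\bb e}\big(\gamma\subseteq\mathcal C_n[n^{\xi'}]\big)<1-n^{-1-\alpha}\Big)\le e^{-n^{\delta_0}}\qquad\text{for all }n.
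\end{equation}
The exponent $\xi_b$ is the infimum of those $\xi'$ for which $\mu_{\bb 0,n\bb e}(\gamma\subseteq\mathcal C_n[n^{\xi'}])\to1$ in probability.
\end{definition}

\begin{definition}\label{def:chi}
The exponent $\chi_a$ is the least real number with the following property: each $\chi'>\chi_a$ admits $\alpha>0$ such that
\begin{equation}\label{eq:chia}
\sup_{\bb v\in\Z^d_+\setminus\{\bb 0\}}\E\exp\bigg(\alpha\,\frac{|F(\bb 0,\bb v)-\E F(\bb 0,\bb v)|}{|\bb v|_1^{\chi'}}\bigg)<\infty.
\end{equation}
The exponent $\chi_b$ is the greatest real number such that $\inf_n n^{-2\chi''}\Var F(\bb 0,n\bb e)>0$ for every $\chi''<\chi_b$.
\end{definition}

\begin{theorem}[Auffinger--Damron]\label{thm:main}
Suppose that the exponents of Definitions \ref{def:kappa}--\ref{def:chi} exist, and that $\chi_a=\chi_b=:\chi$ and $\xi_a=\xi_b=:\xi$. Then \eqref{eq:relation} holds.
\end{theorem}

\begin{remark}\label{rem:trivial}
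The hypotheses imply that $\tau_e$ has an exponential moment (take $\bb v=\bb e_1$ in \eqref{eq:chia}) and is not constant (as $\chi_b$ exists). Also $\xi\ge0$, because the first step of a path ends at distance $\sqrt{1-1/d}$ from the diagonal.
\end{remark}

\begin{remark}\label{rem:cone}
The supremum in \eqref{eq:chia} includes the coordinate axes, where $F$ is a sum of i.i.d.\ variables. Read literally, Definition \ref{def:chi} therefore forces $\chi_a\ge1/2$. We make no use of this. In fact the theorem remains true if the supremum is restricted to an arbitrarily narrow cone around the diagonal; see Proposition \ref{prop:cone}.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Two disjoint cylinders joined over a distance $n^\eta$ are used in \cite{AD2,AD}, following a construction of Licea, Newman and Piza \cite{LNP}. Lowering the weights in a small region is Chatterjee's device for $\chi=0$ \cite{Chatterjee}, and it is combined with an annealed bound in \cite{AD}. Subadditivity is used in \cite{ADH} to relate lower tails to the error in the mean. Section \ref{sec:lower} is the argument of \cite{NP}. The statement of Lemma \ref{lem:rate} is Alexander's bound in the form given in \cite{Chatterjee,AD}; Tessera \cite{Tessera} has another approach to such bounds. Our proof of it carries over to random media the curve-halving argument of Burago \cite{Burago} for periodic metrics, which Tran and Yu \cite{TY} applied to periodic homogenization. What is added here is this transfer and the detour estimate of Proposition \ref{prop:up}.
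\end{remark}

Section \ref{sec:upper} contains the upper bound on $\chi$ and Section \ref{sec:lower} the lower bound. Both use Lemma \ref{lem:rate}, which is proved in Appendix \ref{app:halving}. Appendix \ref{app:cone} gives the extension in Remark \ref{rem:cone} and is not part of the proof of Theorem \ref{thm:main}. Positive constants $c,C$ may change from line to line. They depend on the model and on the exponents and moments chosen, but never on a length or a vertex.

\section{Proof of $\chi\le\kappa\xi-(\kappa-1)$}\label{sec:upper}

We first subtract a linear function from the free energy. Set
\[
G(\bb u,\bb v)=F(\bb u,\bb v)-\frac{f(\bb e)}d|\bb v-\bb u|_1,\qquad
g(\bb x)=\E G(\bb 0,\bb x),\qquad
\phi(\bb x)=f(\bb x)-\frac{f(\bb e)}d|\bb x|_1.
\]
Then \eqref{eq:visit} holds for $G$, the functions $g$ and $\phi$ are subadditive, $g(n\bb x)/n\to\phi(\bb x)$, and $\phi$ vanishes on the diagonal. The $d$ cyclic shifts of $\bb x$ add up to $|\bb x|_1\bb e$, so $d\,\phi(\bb x)\ge\phi(|\bb x|_1\bb e)=0$. Hence
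\begin{equation}\label{eq:positive}
0\le\phi\le g.
\end{equation}
By homogeneity, Definition \ref{def:kappa} now says that for rational $t>0$ and $\bb z$,
\begin{equation}\label{eq:curv}
C_1|\bb z|^\kappa t^{1-\kappa}\le\phi(t\bb e+\bb z)\le C_2|\bb z|^\kappa t^{1-\kappa}
\qquad\text{if }\bb z\cdot\bb e=0\text{ and }|\bb z|<\e t.
\end{equation}

We will estimate from both sides the amount by which the free energy can fall below its mean,
\[
U_n=\E F(\bb 0,n\bb e)-F(\bb 0,n\bb e)=g(n\bb e)-G(\bb 0,n\bb e).
\]

\begin{lemma}\label{lem:plant}
There are $c_0,C>0$ such that $\E(U_n-c_0\ell)_+\ge e^{-C\ell^d}$ for all integers $1\le\ell\le n$.
\end{lemma}

\begin{proof}
Define $\bar\tau$ by $e^{-\beta\bar\tau}=\E e^{-\beta\tau_e}$. As $\tau_e$ is not constant, $p:=\Pro(\tau_e\le\bar\tau-2c_0)>0$ for some $c_0>0$. Let $S$ be the set of edges $(\bb u,\bb u+\bb e_i)$ with $\bb u\in\Z^d_+$ and $|\bb u|_1<\ell$. There are at most $d\ell^d$ of them, and each directed path from $\bb 0$ to $n\bb e$ uses exactly $\ell$.

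Write $F=F(\bb 0,n\bb e)$, and let $\bar F$ be its value when all weights in $S$ are replaced by $\bar\tau$. Then $e^{-\beta\bar F}$ is the conditional expectation of $e^{-\beta F}$ given the weights outside $S$, so $\E\bar F\le\E F$ by Jensen's inequality. Let $A$ be the event that all weights in $S$ are at most $\bar\tau-2c_0$. It is independent of $\bar F$, and on it $F\le\bar F-2c_0\ell$. Thus $\E[U_n\mid A]\ge2c_0\ell$, and $\E(U_n-c_0\ell)_+\ge c_0\ell\,\Pro(A)\ge c_0p^{d\ell^d}$.
\end{proof}

The case $\ell=1$ and \eqref{eq:crude} give $c\le\Var F(\bb 0,n\bb e)\le Cn^2$, so $0\le\chi\le1$. The only other preliminary is the following bound, proved in Appendix \ref{app:halving}.

\begin{lemma}\label{lem:rate}
For each $\chi'>\chi$ there is $C$ such that $g(\bb x)\le\phi(\bb x)+C|\bb x|_1^{\chi'}$ for all $\bb x\in\Z^d_+$.
\end{lemma}

\subsection{Lower bound on the tail of $U_n$}

\begin{proposition}\label{prop:down}
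Let $\theta>0$ and $\delta\in(0,1)$, and suppose that
\begin{equation}\label{eq:tail}
\E(U_n-n^\theta)_+\le e^{-n^\delta}\qquad\text{for infinitely many }n.
\end{equation}
Then $\theta\ge\max\{\chi,\delta/d\}$.
\end{proposition}

\begin{proof}
If $\theta<\delta/d$, then Lemma \ref{lem:plant} with $\ell=\lceil n^\theta/c_0\rceil$ gives $\E(U_n-n^\theta)_+\ge e^{-Cn^{d\theta}}$ for all large $n$, contrary to \eqref{eq:tail}.

Next let $\chi''<\chi<\chi'$. Since $U_n$ has mean zero, $\E|U_n|=2\E(U_n)_+\le4n^\theta$ for the $n$ in \eqref{eq:tail}. For these $n$, Definition \ref{def:chi} and the Cauchy--Schwarz inequality yield
\[
cn^{4\chi''}\le(\E U_n^2)^2\le\E|U_n|\;\E|U_n|^3\le Cn^{\theta+3\chi'}.
\]
So $\theta\ge4\chi''-3\chi'$, and we let $\chi'$ and $\chi''$ tend to $\chi$.
\end{proof}

\subsection{Upper bound on the tail of $U_n$}

If the free energy between two points outside the polymer's cylinder were unusually low, the polymer would make a detour to profit from it. It almost never leaves the cylinder, so $U_n$ can almost never be much larger than the price of the detour.

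\begin{proposition}\label{prop:up}
Let $\xi<\xi'<\eta<1$. There is $\delta\in(0,1)$ such that \eqref{eq:tail} holds for every
\[
\theta>\max\{\eta\chi,\ \kappa\xi'-(\kappa-1)\eta\}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the cylinder.} Define $G_n^\circ$ in the same way as $G(\bb 0,n\bb e)$, but summing only over paths in $\mathcal C_n[n^{\xi'}]$, and put
\[
R_n=G_n^\circ-G(\bb 0,n\bb e)=-\beta^{-1}\log\mu_{\bb 0,n\bb e}\big(\gamma\subseteq\mathcal C_n[n^{\xi'}]\big)\ge0.
\]
For large $n$, \eqref{eq:xia} gives $\Pro(R_n>1)\le e^{-n^{\delta_0}}$. In particular the cylinder contains a directed path from $\bb 0$ to $n\bb e$, and using this path as in \eqref{eq:crude} we get $\|R_n\|_2\le Cn$. Set $\delta=\frac12\min\{\delta_0,1\}$, which does not depend on $\theta$. By Cauchy--Schwarz,
\begin{equation}\label{eq:R}
\E(R_n-1)_+\le Cne^{-n^{\delta_0}/2}\le\tfrac12e^{-n^\delta}\qquad\text{for large }n.
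\end{equation}

\emph{Step 2: the lengths.} For a large integer $m$, let
\[
k=\lceil m^{1/\eta-1}\rceil,\qquad M=4km,\qquad \bb z=\lceil2M^{\xi'}\rceil(\bb e_1-\bb e_2).
\]
Then $m$ is of order $M^\eta$, and $|\bb z|$ is of order $M^{\xi'}=o(m)$. The price of the detour will be
\[
D=g(m\bb e+\bb z)+g(m\bb e-\bb z).
\]
Choose $\chi'>\chi$ with $\eta\chi'<\theta$. Lemma \ref{lem:rate} and \eqref{eq:curv} give
\begin{equation}\label{eq:D}
D\le CM^{\kappa\xi'-(\kappa-1)\eta}+CM^{\eta\chi'}=o(M^\theta).
\end{equation}
The $k$ differences $g(2jm\bb e)-g(2(j+1)m\bb e)$, for $k\le j<2k$, add up to
\[
g(2km\bb e)-g(4km\bb e)\le k\,g(2m\bb e)\le kD,
\]
by \eqref{eq:positive} and subadditivity. So one of them is at most $D$. That is, there are integers $n$ and $N=n+2m$, both in $[M/2,M]$, with
\begin{equation}\label{eq:pigeon}
g(N\bb e)\ge g(n\bb e)-D.
\end{equation}

\emph{Step 3: the detour.} Let $\bb a=m\bb e+\bb z$ and $\bb b=\bb a+n\bb e$, so that $N\bb e-\bb b=m\bb e-\bb z$. Put
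\[
X=G_N^\circ-G(\bb 0,\bb a)-G(\bb b,N\bb e),
\]
and define $Y$ in the same way as $G(\bb a,\bb b)$, but summing only over paths in $\bb a+\mathcal C_n[n^{\xi'}]$. By \eqref{eq:pigeon}, $\E X\ge g(N\bb e)-D\ge g(n\bb e)-2D$. Subadditivity gives
\[
G(\bb 0,N\bb e)\le G(\bb 0,\bb a)+Y+G(\bb b,N\bb e),\qquad\text{that is,}\qquad X-Y\le R_N.
\]
Moreover $X$ and $Y$ are independent. Indeed, $\bb a+\mathcal C_n[n^{\xi'}]$ is disjoint from $\mathcal C_N[N^{\xi'}]$ because $|\bb z|\ge2M^{\xi'}$, and a directed path from $\bb a$ to $\bb b$ shares no edge with one that ends at $\bb a$ or starts at $\bb b$. Jensen's inequality, applied conditionally on $Y$, therefore gives
\[
\E\big(g(n\bb e)-2D-Y-1\big)_+\le\E(X-Y-1)_+\le\E(R_N-1)_+.
\]
Now $g(n\bb e)-Y$ has the same law as $g(n\bb e)-G_n^\circ=U_n-R_n$. Adding $\E(R_n-1)_+$ to both sides and using \eqref{eq:R}, we obtain
\[
\E(U_n-2D-2)_+\le\E(R_N-1)_++\E(R_n-1)_+\le e^{-n^\delta}.
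\]
As $m\to\infty$ we have $n\to\infty$, and eventually $2D+2\le n^\theta$ by \eqref{eq:D}. This proves \eqref{eq:tail}.
\end{proof}

\subsection{Comparison of the two bounds}

If $\xi\ge1$, then $\chi\le1\le\kappa\xi-(\kappa-1)$. Otherwise take $\xi<\xi'<\eta<1$. Propositions \ref{prop:down} and \ref{prop:up} show that for some $\delta>0$,
\[
\max\{\chi,\ \delta/d\}\le\max\{\eta\chi,\ \kappa\xi'-(\kappa-1)\eta\}.
\]
The left side is positive and at least $\chi$, so it is strictly larger than $\eta\chi$. It is therefore at most $\kappa\xi'-(\kappa-1)\eta$. Letting $\eta\uparrow1$ and $\xi'\downarrow\xi$ gives $\chi\le\kappa\xi-(\kappa-1)$. \qed

\section{Proof of $\chi\ge\kappa\xi-(\kappa-1)$}\label{sec:lower}

For $\bb x\in\Z^d_+\setminus\{\bb 0\}$, let
\[
\Delta(\bb x)=\max_{\bb 0\le\bb u\le\bb v\le\bb x}|G(\bb u,\bb v)-g(\bb v-\bb u)|.
\]
Let $\chi<\hat\chi<\chi'$, and recall that $\chi\ge0$. The maximum has at most $(2|\bb x|_1)^{2d}$ terms, and by \eqref{eq:chia} each has $L^q$ norm at most $C_q|\bb x|_1^{\hat\chi}$. Bounding the $q$th power of the maximum by the sum of the $q$th powers, with $q$ large, we find
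\begin{equation}\label{eq:Delta}
\E\Delta(\bb x)\le C_q(2|\bb x|_1)^{2d/q}|\bb x|_1^{\hat\chi}\le C|\bb x|_1^{\chi'}\qquad\text{for every }\chi'>\chi.
\end{equation}

Now take any $\xi'$ with $\sigma:=\kappa\xi'-(\kappa-1)>\chi$. It is enough to show that $\xi_b\le\xi'$. Let $\bb v$ be a vertex outside $\mathcal C_n[n^{\xi'}]$ with $\bb 0\le\bb v\le n\bb e$. Write $\bb v=t\bb e+\bb z$ with $\bb z\cdot\bb e=0$; then $0\le t\le n$ and $n^{\xi'}\le|\bb z|\le dn$. Fix an integer $K>d/\e$. Since $\phi$ is subadditive and vanishes at $(Kn-t)\bb e$, \eqref{eq:positive} and \eqref{eq:curv} give
\begin{equation}\label{eq:far}
g(\bb v)\ge\phi(t\bb e+\bb z)\ge\phi(Kn\bb e+\bb z)\ge c_1n^\sigma,\qquad c_1=C_1K^{1-\kappa}.
\end{equation}
As $g(n\bb e-\bb v)\ge0$, it follows from \eqref{eq:visit} that
\begin{equation}\label{eq:cost}
-\beta^{-1}\log\mu_{\bb 0,n\bb e}(\bb v\in\gamma)\ge g(\bb v)-g(n\bb e)-3\Delta(n\bb e).
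\end{equation}
By Lemma \ref{lem:rate} and \eqref{eq:Delta}, the non-negative variable $g(n\bb e)+3\Delta(n\bb e)$ has mean $o(n^\sigma)$. With probability tending to one it is thus at most $c_1n^\sigma/2$. On this event, summing over $\bb v$,
\[
\mu_{\bb 0,n\bb e}\big(\gamma\not\subseteq\mathcal C_n[n^{\xi'}]\big)\le(n+1)^de^{-\beta c_1n^\sigma/2},
\]
which tends to zero since $\sigma>0$. Hence $\xi_b\le\xi'$, and Theorem \ref{thm:main} follows. \qed

\appendix

\section{Halving a path: proof of Lemma \ref{lem:rate}}\label{app:halving}

The Borsuk--Ulam theorem \cite{Borsuk} states that every continuous odd map from the unit sphere of $\R^{d+1}$ to $\R^d$ has a zero. The next lemma is a weak form of the necklace splitting theorem, with the proof of Alon and West \cite{AW}.

\begin{lemma}\label{lem:halve}
Let $\bb x\in\Z^d_+\setminus\{\bb 0\}$ and $k=2d+1$. Every directed path from $\bb 0$ to $2\bb x$ contains vertices $\bb 0=\bb v_0\le\dots\le\bb v_k=2\bb x$ whose increments $\bb v_i-\bb v_{i-1}$ can be split into two groups, each with sum $\bb x$.
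\end{lemma}

\begin{proof}
Regard the path as a unit speed curve $\gamma:[0,L]\to\R^d$. For a unit vector $s\in\R^{d+1}$, let $t_0=0$ and $t_j=L(s_1^2+\dots+s_j^2)$. The map
\[
s\longmapsto\sum_{j=1}^{d+1}\sgn(s_j)\big(\gamma(t_j)-\gamma(t_{j-1})\big)
\]
is odd, and it is continuous because its $j$th term has norm at most $Ls_j^2$. A zero of this map divides $\gamma$ into at most $d+1$ arcs, forming two groups of total displacement $\bb x$ each. At most $d$ edges are cut in their interior; remove them from the arcs. Each group now falls short of $\bb x$ by a vector in $\Z^d_+$, and these two vectors add up to the sum of the removed steps. So the removed edges can be handed out whole to make up both deficits. There are now at most $k$ pieces, and we repeat a vertex if there are fewer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rate}]
Since $g(\bb x)\le|\bb x|_1g(\bb e_1)$, we may assume that $\chi'<1$ and $\bb x\ne\bb 0$. For any sequence $(\bb v_i)$ as in Lemma \ref{lem:halve}, subadditivity of $g$ within each group gives
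\[
\sum_{i=1}^kG(\bb v_{i-1},\bb v_i)\ge\sum_{i=1}^kg(\bb v_i-\bb v_{i-1})-k\Delta(2\bb x)\ge2g(\bb x)-k\Delta(2\bb x).
\]
There are at most $(3|\bb x|_1)^{dk}$ such sequences, and every path from $\bb 0$ to $2\bb x$ passes through one of them. Consequently
\[
e^{-\beta G(\bb 0,2\bb x)}\le\sum_{(\bb v_i)}\ \prod_{i=1}^ke^{-\beta G(\bb v_{i-1},\bb v_i)}\le(3|\bb x|_1)^{dk}\,e^{-\beta(2g(\bb x)-k\Delta(2\bb x))}.
\]
Take logarithms and then expectations. By \eqref{eq:Delta}, whose proof used only \eqref{eq:chia} and $\chi\ge0$,
\begin{equation}\label{eq:doubling}
g(2\bb x)\ge2g(\bb x)-C|\bb x|_1^{\chi'}.
\end{equation}
Since $2^{-j}g(2^j\bb x)\to\phi(\bb x)$, we conclude that
\[
g(\bb x)-\phi(\bb x)=\sum_{j\ge0}\frac{2g(2^j\bb x)-g(2^{j+1}\bb x)}{2^{j+1}}\le C|\bb x|_1^{\chi'}\sum_{j\ge0}2^{-j(1-\chi')}.\qedhere
\]
\end{proof}

\section{Concentration near the diagonal suffices}\label{app:cone}

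For $\rho>0$, let $V_\rho$ be the set of $t\bb e+\bb z\in\Z^d_+$ with $\bb z\cdot\bb e=0$ and $|\bb z|\le\rho t$.

\begin{proposition}\label{prop:cone}
Suppose that $\tau_e$ has an exponential moment, and let $\rho>0$. Theorem \ref{thm:main} remains true if $\chi_a$ is defined with the supremum in \eqref{eq:chia} taken over $V_\rho\setminus\{\bb 0\}$.
\end{proposition}

\begin{proof}
Away from the diagonal, \eqref{eq:chia} was used only to prove \eqref{eq:Delta}, so we need a substitute for that estimate. For $\bb w=t\bb e+\bb z\in\Z^d_+\setminus V_\rho$ and $q\ge2$, we claim that
\begin{equation}\label{eq:offcone}
g(\bb w)\ge c|\bb w|_1\qquad\text{and}\qquad\|G(\bb 0,\bb w)-g(\bb w)\|_q\le C_q|\bb w|_1^{2/3}.
\end{equation}
Since $\rho t<|\bb z|\le dt$, the reasoning in \eqref{eq:far} gives $g(\bb w)\ge\phi(Kt\bb e+\bb z)\ge ct$, which is the first bound. For the second, say that the edge $(\bb u,\bb u+\bb e_i)$ has level $|\bb u|_1$, and reveal the weights between $\bb 0$ and $\bb w$ one level at a time. A path uses one edge of each level, so resampling a level changes $G(\bb 0,\bb w)$ by at most the largest of its old and new weights. The $|\bb w|_1$ martingale differences $M_j$ thus satisfy $\|M_j\|_q\le C_q\log(2|\bb w|_1)$. Burkholder's inequality \cite{Burkholder}, in the form $\|\sum_jM_j\|_q^2\le C_q\sum_j\|M_j\|_q^2$, proves the claim.

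Fix $\chi<\hat\chi<\chi'$, put $\lambda_{\bb x}=\frac12|\bb x|_1^{-\hat\chi/2}$, and define
\[
\widetilde\Delta(\bb x)=\max_{\bb 0\le\bb u\le\bb v\le\bb x}\Big(|G(\bb u,\bb v)-g(\bb v-\bb u)|-\lambda_{\bb x}\,g(\bb v-\bb u)\Big)_+.
\]
Each term has $L^q$ norm at most $C_q|\bb x|_1^{\hat\chi}$. If $\bb v-\bb u\in V_\rho$, this holds by hypothesis. If not, \eqref{eq:offcone} and the inequality $(y-a)_+\le y^3/a^2$, for $y\ge0$ and $a>0$, bound the norm by $C_q\lambda_{\bb x}^{-2}$. So \eqref{eq:Delta} holds for $\widetilde\Delta$.

With $\widetilde\Delta$ in place of $\Delta$, inequality \eqref{eq:doubling} becomes $g(2\bb x)\ge2(1-\lambda_{2\bb x})g(\bb x)-C|\bb x|_1^{\chi'}$. For $\chi'<1$, iteration gives
\[
\phi(\bb x)\ge g(\bb x)\prod_{j\ge1}\big(1-2^{-1-j\hat\chi/2}\big)-C|\bb x|_1^{\chi'}.
\]
The product is positive, so $g(\bb x)\le C\phi(\bb x)+C|\bb x|_1^{\chi'}$; for $\chi'\ge1$ this is again trivial. This version of Lemma \ref{lem:rate} suffices in both places where the lemma was used, namely \eqref{eq:D} and the bound on $g(n\bb e)$ in Section \ref{sec:lower}. Finally, the right side of \eqref{eq:cost} becomes $\frac12g(\bb v)-\frac32g(n\bb e)-3\widetilde\Delta(n\bb e)$, which changes only the constants in the rest of that section.
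\end{proof}

\end{document}
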